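\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Ltwo}{\mathcal{L}_2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\title{Contamination Is Harder Than Label Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

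\begin{abstract}
Classes with degree-$\ell$ $\Lone$ polynomial approximators can be learned agnostically in time $d^{O(\ell)}$. Klivans, Stavropoulos, Tikhonov and Vasilyan \cite{KSTV26} recently showed that, under Gaussian or uniform marginals, they can also be learned with contamination, in time $d^{O(\ell^2)}$ for fixed accuracy. This leaves open whether corrupted features really cost more than corrupted labels.

We prove that they do. We construct a class that is agnostically learnable in polynomial time under the uniform distribution, to any constant accuracy and beyond. With a vanishing rate of malicious noise, even weakly learning it takes superpolynomially many statistical queries. In terms of degree, contamination can require $d^{\ell^{1+c}}$ queries on the hypercube, for an absolute constant $c>0$, and $d^{\omega(\ell)}$ queries under the Gaussian.

The proof exhibits a Boolean function that is close in $\Lone$ to a polynomial of degree $O(\ell)$, yet stays almost unbiased under reweighting by any non-negative polynomial of degree $\ell^{1+c}$. We obtain a constant-factor gap from a four-bit gadget by complex analysis, and amplify it by composition.
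\end{abstract}

\section{Introduction}

A learner may have to cope with an adversary who changes labels, or with one who also plants examples of its own. Without assumptions on the marginal distribution, tolerating the first adversary is enough to tolerate the second, because contaminated data is just one more distribution on labeled examples. Most efficient noise-tolerant algorithms, however, need the marginal to be a fixed and known distribution $\D$. Planted examples break this assumption.

\begin{definition}[Agnostic learning, \cite{Hau92,KSS94}]
An agnostic learner for a class $\C$ under $\D$ receives examples $(x,y)$ from an arbitrary distribution whose $x$-marginal is $\D$. It must output $h$ with $\Pr[h(x)\ne y]\le\min_{c\in\C}\Pr[c(x)\neq y]+\varepsilon$.
\end{definition}

\begin{definition}[Learning with contamination, \cite{Val85,KL93}]
For $c^\star\in\C$, let $\D_{c^\star}$ be the law of $(x,c^\star(x))$ with $x\sim\D$. An $\eta$-contamination of $\D_{c^\star}$ is a mixture $(1-\eta)\D_{c^\star}+\eta\mathcal Q$, where $\mathcal Q$ is arbitrary. The learner knows $\D$, has access to such a mixture, and outputs a possibly randomized $h$. Its error is $\Pr_{x\sim\D}[h(x)\ne c^\star(x)]$.
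\end{definition}

This is the mildest form of contamination: malicious noise with an oblivious adversary. The bounded contamination, or nasty noise, adversary of \cite{BEK02,KSTV26} with rate $2\eta$ can simulate it, so our lower bounds cover that model too. Information-theoretically, error $\eta+\varepsilon$ is achievable even under nasty noise of rate $\eta$ \cite{Bla26}.

The standard agnostic learner is $\Lone$ polynomial regression \cite{KKMS08}. It takes time $d^{O(\ell)}$ when $\C$ has degree-$\ell$ $\Lone$ approximators, and for natural classes under Gaussian or uniform marginals no statistical query algorithm does better \cite{DFTWW15,DKPZ21}. The work of \cite{KSTV25} showed that $\Ltwo$ approximators suffice for learning with contamination, and asked about $\Lone$ approximators. For Gaussian and uniform marginals, \cite{KSTV26} gave an algorithm with error $\eta+\varepsilon$ and running time $d^{O(\ell^2/\varepsilon^4)}$. For many concrete classes the two problems are now known to have essentially the same complexity. We therefore ask: \emph{can every efficient agnostic learner be made to tolerate contamination with only polynomial overhead?}

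\subsection{Our Results}

We answer this question negatively in the statistical query (SQ) model \cite{Kea98}. A query is a function $\phi(x,y)\in[-1,1]$, and the answer is its mean under the input distribution, up to an additive tolerance.

\begin{definition}[Hardness]
A class is \emph{$M$-hard at rate $\eta$} if the following holds for every algorithm that makes at most $M$ queries of tolerance at least $1/M$. For some target, some $\eta$-contamination and some valid answers, with probability at least $1-2/M$ the output has error at least $\frac12-\eta-\frac1M$.
\end{definition}

\paragraph{A superpolynomial separation} Our main result separates the two noise models. To our knowledge no such separation was known for any distribution.

\begin{theorem}[Separation]\label{thm:main}
There is a constant $c'>0$ such that the following holds for all large $d$, with $\varepsilon_0=\exp(-(\log d)^{1/3})$. Under the uniform distribution on $\{\pm1\}^d$, and also under $\mathcal N(0,I_d)$, there is a class $\C$ such that:
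\begin{enumerate}
\item for every $\varepsilon\ge\varepsilon_0$, an SQ algorithm learns $\C$ agnostically in time $\poly(d)$;
\item $\C$ is $d^{(\log d)^{c'}}$-hard at rate $\varepsilon_0$.
\end{enumerate}
\end{theorem}

Thus label noise of any rate can be handled almost optimally, while a vanishing fraction of planted examples prevents even weak learning.

\paragraph{Lower bounds in terms of $\Lone$ approximation} The separation comes from a polynomial gap in the exponent, which holds for classes closed under permuting coordinates.

\begin{theorem}[Hypercube]\label{thm:cube}
There is a constant $c>0$ such that, for all large $\ell$, all integers $t\geq1$ and all $d\ge(t\ell^2)^8$, some permutation-invariant class on the uniform hypercube $\{\pm1\}^d$ satisfies:
\begin{enumerate}
\item for every $\varepsilon\in(0,1)$, it has $\Lone$ approximators of degree $\ell(3t+\log(1/\varepsilon))$ and error $\varepsilon$;
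\item it is $d^{t\ell^{1+c}/15}$-hard at every rate $\eta\in[e^{-4t},1/2]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gaussian]\label{thm:gauss}
For all $\varepsilon,\eta\in(0,1/2)$ and $C\ge1$ there is an $\ell$ such that, for all large $d$, some rotation-invariant class under $\mathcal N(0,I_d)$ has $\Lone$ approximators of degree $\ell$ and error $\varepsilon$, and is $d^{C\ell}$-hard at rate $\eta$.
\end{theorem}

The implication from agnostic learning to contamination in \cite{KSTV26} preserves polynomial time when the degree is constant, but squares the exponent. Our theorems show that some superlinear loss is unavoidable for SQ algorithms under both distributions. In particular, $\Lone$ approximators do not give the $d^{O(\ell)}$ bound that $\Ltwo$ approximators give in \cite{KSTV25,KSTV26}.

\paragraph{Non-negative approximation} The core of the paper is a statement about polynomials.

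\begin{theorem}[See Theorem~\ref{thm:structure} for the full version]\label{thm:informal}
For all large $\ell$ there is a balanced Boolean function $F$ with $\Lone$ approximators of degree $O(\ell\log(2/\varepsilon))$ for every error $\varepsilon\in(0,1)$, such that $|\E[PF]|\le e^{-4}\E[P]$ for every polynomial $P\ge0$ of degree at most $\ell^{1+c}$.
\end{theorem}

If such a $P$ is at $\Lone$ distance $\delta$ from $\one\{F=1\}$, then $\frac12-\delta\le e^{-4}(\frac12+\delta)$, so $\delta>0.48$. Lee, Mehrotra and Zampetakis \cite{LMZ26} asked when $\Lone$ approximators can be made non-negative with little loss in degree. On the hypercube, the loss can be polynomial.

\paragraph{A quadratic upper bound} We also record a short proof that the loss is never more than quadratic. It improves the exponent $\ell^2/\varepsilon^4$ of \cite{KSTV26}, and it avoids the claimed resolution of the Gotsman--Linial conjecture on which their hypercube result relies.

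\begin{proposition}\label{prop:upper}
Under Gaussian or uniform marginals, a class with $\Lone$ approximators of degree $\ell\ge1$ and error $\varepsilon/8192$ is learnable with $\eta$-bounded contamination to error $\eta+\varepsilon$ in time $(d+1)^{O(\ell^2\varepsilon^{-1}\log(2/\varepsilon))}$.
\end{proposition}

Our constant $c$ is very small, and we do not determine the right exponent. We also leave open a polynomial gap in degree for the Gaussian, and a separation in which the agnostic learner runs in time $\poly(d,1/\varepsilon)$ for every $\varepsilon$.

\subsection{Technical Overview}

\subsubsection{From contamination to non-negative polynomials}
An adversary who can only add mass wants to make all moments of degree at most $K$ look like those of randomly labeled data. By duality, it can do so at rate $\eta$ if the target has bias at most $\eta$ under every reweighting by a non-negative polynomial of degree $K$. We therefore need a function that signed polynomials approximate well and non-negative polynomials cannot detect.

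\subsubsection{A gadget on four bits}
Suppose $q$ approximates a unimodular function $\psi$ in $\Ltwo$. Then $q^2$ approximates $\psi^2$ in $\Lone$. For $\psi^2=\prod_i e^{\ii\varphi v_i}$, with uniform bits $v_i$, this costs degree $1-\cos\varphi$ per bit. On its own the trick gives no separation, because $|q^2|=q\bar q$ is a non-negative polynomial of the same degree.

We make the modulus more expensive than the approximator. Let $v=y_1y_2u$ be a product of three bits. Then $v$ has degree three, but $y_1v=y_2u$ has degree only one more than $y_1$. If the target is multiplied by $y_1$, the approximator pays one unit of degree for each $v$ it uses. Taking the modulus removes the factor $y_1$, and the price goes back to three.

To rule out all non-negative polynomials $P$, we embed the target in an analytic family built from Blaschke factors. Its correlation $\Phi(\zeta)$ with $P$ vanishes to high order at $\zeta=0$, so the maximum principle bounds $\Phi$ near $\zeta=1$. A family with modulus one on the unit circle yields exactly the $\Lone$ threshold. We tilt the modulus by a factor $\exp(\lambda\sum_iv_i)$. The tilt gains in proportion to $\sin(3\pi/8)>0.92$. It loses in proportion to the largest bias that $P$ can give the bits $v_i$, and this is below $0.91$ because each $v_i$ costs three. The threshold for non-negative polynomials is therefore strictly larger.

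\subsubsection{Amplification by composition}
We round a tensor power of the gadget to a Boolean function $G$, and compose $G$ with itself. The approximation degree multiplies, provided we track exponentially decaying errors. For the lower bound we track the bias of every product of independent copies. This shows that a non-negative polynomial, conditioned on the inner outputs, is uniformly close to a non-negative polynomial of much lower degree. Both thresholds then multiply at each level, and the constant gap becomes a power.

\subsection{Related Work}

\paragraph{Learning with Contamination} Early efficient algorithms treated halfspaces and related classes with suboptimal error \cite{ABL17,DKS18}. General results followed from sandwiching polynomials \cite{KSV25}, $\Ltwo$ approximators \cite{KSTV25} and $\Lone$ approximators \cite{KSTV26}. The work of \cite{KSTV25} also separates bounded contamination from heavy contamination, where a constant fraction or even most of the data is added. Blanc, Huang, Malkin and Servedio \cite{BHMS26} separate malicious from nasty noise for a fixed distribution under a cryptographic assumption. Neither result separates contamination from label noise.

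\paragraph{Statistical Query Lower Bounds} Moment matching by duality, followed by a hidden-junta or hidden-subspace embedding, is a standard route to SQ lower bounds \cite{DFTWW15,DKS17,DKPZ21}. We follow it in Section~\ref{sec:hardness}. The new ingredient is the function being embedded.

\paragraph{Polynomial Inequalities} Markov's inequality along the noise semigroup, which gives Proposition~\ref{prop:upper}, is used in \cite{FHKL16,EI20}. The latter also applies complex analysis to low-degree functions. Heilman and Ivanisvili \cite{HI26} recently disproved heat smoothing in $\mathcal L_p$ for $1<p<2$ by iterating a constant-factor gain. Their examples are real-valued and do not involve non-negativity. The idea that tensor powers can obstruct the factorization of $\Lone$ functions into $\Ltwo$ functions appears in \cite{OS12}. Amplifying a gap by composition is classical \cite{NW95}.

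\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}

\paragraph{Notation.} Logarithms are natural. Expectations and norms refer to the uniform distribution on a hypercube or to a standard Gaussian. Boolean functions take values in $\{\pm1\}$, and are \emph{balanced} if their mean is zero. For real $k\ge0$, put
\[
\dist_k(f):=\inf_{\deg p\le k}\|f-p\|_1 .
\]
We allow complex coefficients; when $f$ is real we may pass to real parts. A \emph{density} is a non-negative polynomial with mean $1$. We write $f^{\otimes t}$ for the product of $t$ copies of $f$ on disjoint blocks of variables, and $f^{\otimes S}$ when the blocks are indexed by a set $S$. Similarly, $G\circ F$ applies $G$ to copies of $F$ on disjoint blocks. For bits $v_i$ we write $v_S=\prod_{i\in S}v_i$. The symbol $\E_\theta$ denotes the average over $\theta\in[-\pi,\pi]$.

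\begin{fact}[$\Lone$ regression, \cite{KKMS08}]\label{fact:kkms}
If every $c\in\C$ is within $\Lone$ distance $\varepsilon$ of the span of $M$ given monomials on $\{\pm1\}^d$, then $\C$ is agnostically learnable to accuracy $\varepsilon$ in time $\poly(M,d,1/\varepsilon)$.
\end{fact}

This can be done with statistical queries. The approximators have Fourier coefficients in $[-2,2]$, so we may minimize $\E|p(x)-y|$ over this box by projected subgradient descent. Each subgradient coordinate $\E[\sign(p(x)-y)x_S]$ is a query. Clipping $p$ to $[-1,1]$ and rounding randomly gives error at most $\frac12\E|p(x)-y|$.

\begin{fact}[Poisson--Jensen inequality]\label{fact:pj}
Let $\Phi$ be analytic near the closed unit disc and vanish at $0$ to order at least $k\ge0$. Suppose $|\Phi(e^{\ii\theta})|\le e^{w(\theta)}$ with $w\geq0$ continuous. Then, for $s>0$,
\[
\log|\Phi(e^{-s})|\le-sk+\E_\theta\Bigl[\frac{w(\theta)\sinh s}{\cosh s-\cos\theta}\Bigr]\le -sk+\sinh s\cdot\E_\theta\Bigl[\frac{w(\theta)}{1-\cos\theta}\Bigr].
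\]
\end{fact}

The first inequality is the subharmonicity of $\log|\Phi(\zeta)/\zeta^{\lceil k\rceil}|$. We obtain zeros at the origin as follows.

\begin{fact}\label{fact:zeros}
For $i\in[k]$, let $\Gamma_i(\zeta,v)$ be analytic in $\zeta$ for $v=\pm1$, with $\Gamma_i(0,-1)=-\Gamma_i(0,1)$. Then the coefficient of $v_S$ in $\prod_i\Gamma_i(\zeta,v_i)$ vanishes at $\zeta=0$ to order at least $k-|S|$.
\end{fact}

Indeed, this coefficient contains the factor $\frac12(\Gamma_i(\zeta,1)+\Gamma_i(\zeta,-1))$ for every $i\notin S$.

\section{A constant-factor gap from four bits}\label{sec:gadget}

Let $\varphi_1=3\pi/8$ and $\varphi_2=\pi/8$. For $(y_1,y_2,u_1,u_2)\in\{\pm1\}^4$, put $v_j=y_1y_2u_j$ and
\[
g(y_1,y_2,u_1,u_2):=y_1\exp(\ii\varphi_1v_1+\ii\varphi_2v_2).
\]
On $t$ blocks we write $v_{i,j}$ for the bit $v_j$ of block $i$, and $Y$ for the product of the $t$ bits $y_1$. The $2t$ bits $v_{i,j}$ are independent and uniform. Since $y_1v_j=y_2u_j$ and $y_1v_1v_2=y_1u_1u_2$,
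\begin{equation}\label{eq:degree}
Yv_S\text{ is a monomial of degree exactly }t+|S|\qquad\text{for every }S\subseteq[t]\times[2].
\end{equation}
Set $\alpha:=3-\cos\varphi_1-\cos\varphi_2=1.693\ldots$

\begin{theorem}[Constant-factor gap]\label{thm:gadget}
There are $\beta\in(\alpha,1.7]$ and $\gamma>0$ such that, for every $t\ge1$:
\begin{enumerate}
\item $\dist_k(g^{\otimes t})\le2\exp\bigl(-(k-\alpha t)^2/(8t)\bigr)$ for all $k\ge\alpha t$;
\item $|\E[Pg^{\otimes t}]|\le e^{-\gamma t}$ for every density $P$ of degree at most $\beta t$.
\end{enumerate}
\end{theorem}

\subsection{Approximation by signed polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}, part 1]
Write $g^{\otimes t}=Y\psi^2$, where
\[
\psi=\prod_{i,j}\bigl(\cos(\varphi_j/2)+\ii v_{i,j}\sin(\varphi_j/2)\bigr).
\]
View $\psi$ as a function of the bits $v_{i,j}$. Under its squared Fourier coefficients, $|S|$ is a sum of $2t$ independent Bernoulli variables, with total mean
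\[
t\bigl(\sin^2(\varphi_1/2)+\sin^2(\varphi_2/2)\bigr)=(\alpha-1)t/2 .
\]
Let $q$ be the truncation of $\psi$ to $|S|\le(k-t)/2$. This threshold exceeds the mean by $(k-\alpha t)/2$, so Hoeffding's inequality gives $\|\psi-q\|_2^2\le\exp(-(k-\alpha t)^2/(4t))$. By \eqref{eq:degree}, $Yq^2$ has degree at most $k$ in the original variables. Finally,
\[
\|g^{\otimes t}-Yq^2\|_1\le\|\psi-q\|_2\,\|\psi+q\|_2\le2\|\psi-q\|_2.\qedhere
\]
\end{proof}

\subsection{Bias under non-negative polynomials}

We use two lemmas, both proved in Appendix~\ref{app:gadget}. The first limits how far a density can bias a collection of bits.

\begin{lemma}[Tilt bound]\label{lem:tilt}
There is $\lambda_0>0$ such that, for every $t\geq1$, every density $R$ on $\{\pm1\}^t$ of degree at most $17t/30$ and every $|\lambda|\le\lambda_0$,
\[
\E\bigl[R(v)e^{\lambda(v_1+\dots+v_t)}\bigr]\le e^{0.91|\lambda|t}.
\]
\end{lemma}

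The second provides the shape of our perturbation.

\begin{lemma}[Kernel]\label{lem:kernel}
There is a polynomial $H$ with real coefficients such that $H(0)=0$, $H(1)=1$ and
\[
\E_\theta\Bigl[\frac{|\im H(e^{\ii\theta})|}{1-\cos\theta}\Bigr]\le1.01.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}, part 2, assuming Lemmas~\ref{lem:tilt} and~\ref{lem:kernel}]
Fix $\delta>0$ so small that
\[
\delta\max_\theta|\im H(e^{\ii\theta})|\le\lambda_0,\qquad\varphi_1+\delta<\pi/2,\qquad\beta:=\alpha+0.004\,\delta\le1.7 .
\]
Put $\delta_1=\delta$ and $\delta_2=0$. Let $s>0$ be small and $r=e^{-s}$. Terms written $o(1)$ tend to zero with $s$ and do not depend on $t$ or $P$.

\medskip\noindent\textbf{Part 1: The analytic family.}
For $j=1,2$, define
\[
\Gamma_j(\zeta,v):=\frac{\zeta+\ii\kappa_jv}{1-\ii\kappa_jv\zeta}\,\exp\bigl(-\ii\delta_jvH(\zeta)\bigr),
\]
where $\kappa_j\in(0,1)$ solves
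\[
\arctan(\kappa_j/r)+\arctan(\kappa_jr)=\varphi_j+\delta_jH(r).
\]
A solution exists because the left side increases from $0$ to $\pi/2$ as $\kappa_j$ goes from $0$ to $1$. As $s\to0$, it tends to $\tan((\varphi_j+\delta_j)/2)$. This choice gives $\Gamma_j(r,v)=M_je^{\ii\varphi_jv}$, where
\begin{equation}\label{eq:modulus}
\log M_j=\frac12\log\frac{r^2+\kappa_j^2}{1+\kappa_j^2r^2}=-s\,\frac{1-\kappa_j^2}{1+\kappa_j^2}+O(s^2)=-s\bigl(\cos(\varphi_j+\delta_j)+o(1)\bigr).
\end{equation}
Let $P$ be a density of degree at most $\beta t$, and put
\[
\Phi(\zeta):=\E\Bigl[PY\prod_{i,j}\Gamma_j(\zeta,v_{i,j})\Bigr],\qquad\text{so that}\qquad\Phi(r)=(M_1M_2)^t\,\E[Pg^{\otimes t}].
\]

\noindent\textbf{Part 2: The zero at the origin.}
Since $H(0)=0$, the function $\Gamma_j(0,v)=\ii\kappa_jv$ is odd in $v$. By \eqref{eq:degree}, $\E[PYv_S]=0$ unless $|S|\le(\beta-1)t$. By Fact~\ref{fact:zeros}, $\Phi$ therefore vanishes at $0$ to order at least $2t-(\beta-1)t=(3-\beta)t$.

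\medskip\noindent\textbf{Part 3: The boundary values.}
On the unit circle, the fraction in $\Gamma_j$ has modulus $1$. Put $\lambda=\delta\im H(e^{\ii\theta})$. Since $P\ge0$,
\[
|\Phi(e^{\ii\theta})|\le\E\bigl[P\,e^{\lambda\sum_iv_{i,1}}\bigr]=\E\bigl[R\,e^{\lambda\sum_iv_{i,1}}\bigr],\qquad R:=\E[P\mid v_{1,1},\dots,v_{t,1}].
\]
The bits $v_{i,1}$ are products over disjoint triples of variables. Hence $R$ is a density of degree at most $\beta t/3\le17t/30$ in these bits. Lemma~\ref{lem:tilt} gives
\[
\log|\Phi(e^{\ii\theta})|\le0.91\,\delta t\,|\im H(e^{\ii\theta})|.
\]

\noindent\textbf{Part 4: Conclusion.}
Fact~\ref{fact:pj} and Lemma~\ref{lem:kernel} give $\log|\Phi(r)|\le-s(3-\beta)t+0.9191\,\delta t\sinh s$. Together with \eqref{eq:modulus} and the concavity of $\cos$ on $[0,\pi/2]$, this yields
\begin{align*}
\frac{\log|\E[Pg^{\otimes t}]|}{st}&\le\beta-3+\cos(\varphi_1+\delta)+\cos\varphi_2+0.9191\,\delta+o(1)\\
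&\le(0.004-\sin\varphi_1+0.9191)\,\delta+o(1).
\end{align*}
Since $\sin\varphi_1>0.9238$, the right side is at most $-0.0007\,\delta+o(1)$. Fix $s$ so small that it is at most $-0.0005\,\delta$, and take $\gamma=0.0005\,\delta s$.
\end{proof}

\section{A polynomial gap via composition}\label{sec:composition}

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:structure}
There is $c>0$ such that, for all large $\ell$, some balanced Boolean function $F$ on at most $\ell^2$ bits satisfies the following for every $t\ge1$:
\begin{enumerate}
\item $\dist_{\ell(3t+\log(1/\varepsilon))}(F^{\otimes t})\le\varepsilon$ for every $\varepsilon\in(0,1)$;
\item $|\E[PF^{\otimes t}]|\le e^{-4t}$ for every density $P$ of degree at most $t\ell^{1+c}$.
\end{enumerate}
\end{theorem}

Fix $\alpha<\alpha_1<\alpha_2<\beta$, and let $\Lambda:=20/(\alpha_2-\alpha_1)$. Note that $\Lambda\ge4$. We track two properties.

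\begin{definition}
A Boolean function $F$ is \emph{$A$-approximable} if $\dist_{jA}(F)\le e^{-\Lambda j}$ for every integer $j\ge1$. It is \emph{$B$-resistant} if $|\E[PF^{\otimes t}]|\le e^{-4t}$ for every $t\ge1$ and every density $P$ of degree at most $Bt$.
\end{definition}

\subsection{A Boolean outer function}

\begin{lemma}\label{lem:outer}
For all large $m$ there is a balanced Boolean function $G$ on $4m$ bits such that:
\begin{enumerate}
\item $\dist_{j\alpha_1m}(G)\le\frac12e^{-\Lambda j}$ for every integer $j\ge1$;
\item $|\E[PG^{\otimes t}]|\le e^{-6t}$ for every $t\ge1$ and every density $P$ of degree at most $\beta mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $g$ are eighth roots of unity, because $\pm\varphi_1\pm\varphi_2\in\{\pm\pi/2,\pm\pi/4\}$. Direct substitution shows that
\[
g^3=g(-y_1,-y_2,u_2,u_1),\qquad g^7=\bar g=g(y_1,y_2,-u_1,-u_2),\qquad g^5=\overline{g^3}.
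\]
So every odd power of $g$ is obtained from $g$ by permuting and negating variables. Such maps preserve the uniform distribution, degrees and non-negativity.

Let $\mathrm{sq}$ be a Boolean function on the eighth roots of unity with $\mathrm{sq}(-\omega)=-\mathrm{sq}(\omega)$. Then $\mathrm{sq}(\omega)=\sum_{k\in\{1,3,5,7\}}c_k\omega^k$. Parseval's identity gives $\sum|c_k|^2=1$, so $\sum|c_k|\le2$. Define
\[
G:=\mathrm{sq}(g^{\otimes m})=\sum_kc_k\,(g^k)^{\otimes m}.
\]
Negating $y_1$ and $y_2$ in one block negates $G$, so $G$ is balanced. By part 1 of Theorem~\ref{thm:gadget},
\[
\dist_{j\alpha_1m}(G)\le4\exp\bigl(-j^2(\alpha_1-\alpha)^2m/8\bigr).
\]
Next, $G^{\otimes t}$ is a linear combination of copies of $g^{\otimes mt}$ with permuted and negated variables, and its coefficients have total absolute value at most $2^t$. By part 2 of Theorem~\ref{thm:gadget}, $|\E[PG^{\otimes t}]|\le2^te^{-\gamma mt}$. Both claims follow for large $m$.
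\end{proof}

Fix such an $m$ with $m\ge\Lambda+2$ and
\[
a:=\lceil\alpha_2m\rceil<b:=\beta m,
\]
and write $n=4m$. In particular, $G$ is $a$-approximable and $b$-resistant.

\subsection{Composition of approximators}

\begin{lemma}[Products]\label{lem:product}
If $F$ is $A$-approximable, then $\dist_{(t+J)A}(F^{\otimes t})\le4^te^{-\Lambda J/2}$ for all integers $t\geq0$ and reals $J\ge0$.
\end{lemma}

\begin{proof}
Let $p_j$ have degree at most $jA$ and error at most $e^{-\Lambda j}$. Put $f_0=p_1$ and $f_j=p_{j+1}-p_j$ for $j\ge1$. Then $F=\sum_{j\ge0}f_j$, with $\deg f_j\le(j+1)A$ and $\|f_j\|_1\le2e^{-\Lambda j}$. Expand $F^{\otimes t}$ into terms $f_{j_1}\otimes\dots\otimes f_{j_t}$, and keep those with $\sum_ij_i\le J$. They have degree at most $(t+J)A$. The remaining terms have total norm at most
\[
e^{-\Lambda J/2}\Bigl(\sum_{j\ge0}2e^{-\Lambda j/2}\Bigr)^t\le4^te^{-\Lambda J/2}.\qedhere
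\]
\end{proof}

\begin{lemma}\label{lem:approx}
If $F$ is balanced and $A$-approximable, then $G\circ F$ is balanced and $aA$-approximable.
\end{lemma}

\begin{proof}
The $n$ outputs of $F$ are independent uniform bits, so $G\circ F$ is balanced. Fix $j\geq1$, and let $Q$ have degree at most $j\alpha_1m$ with $\|G-Q\|_1\le\frac12e^{-\Lambda j}$. Then $\|G\circ F-Q\circ F\|_1\le\frac12e^{-\Lambda j}$ as well.

Write $Q\circ F=\sum_S\widehat Q(S)F^{\otimes S}$. There are at most $2^n$ terms, and $|\widehat Q(S)|\le\|Q\|_1\le2$. For each term, apply Lemma~\ref{lem:product} with $J=ja-|S|\ge j(\alpha_2-\alpha_1)m$. By the choice of $\Lambda$, this gives $\dist_{jaA}(F^{\otimes S})\le4^ne^{-10jm}$. Since $8^4<e^9$ and $m\ge\Lambda+2$,
\[
\dist_{jaA}(Q\circ F)\le2\cdot8^{4m}e^{-10jm}\le2e^{-jm}\le\tfrac12e^{-\Lambda j}.
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{Composition of resistance}

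\begin{lemma}\label{lem:resist}
Let $F$ be a Boolean function on a hypercube or on Gaussian space. If $F$ is $B$-resistant, then $G\circ F$ is $bB$-resistant.
\end{lemma}

\begin{proof}
Let $P$ be a density of degree at most $bBt$ on the $nt$ blocks $x^{(1)},\dots,x^{(nt)}$ of $(G\circ F)^{\otimes t}$. For $z\in\{\pm1\}^{nt}$, put
\[
W(z):=2^{nt}\,\E\bigl[P\cdot\one\{F(x^{(i)})=z_i\text{ for all }i\}\bigr].
\]
Then $W\ge0$, its Fourier coefficients are $\widehat W(S)=\E[PF^{\otimes S}]$, and $\E[P\,(G\circ F)^{\otimes t}]=\E[WG^{\otimes t}]$.

Suppose $|S|>bt$. Averaging $P$ over the blocks outside $S$ leaves a density of degree at most $B|S|$. Resistance of $F$ gives $|\widehat W(S)|\le e^{-4|S|}\le e^{-4mt}$, since $b\ge m$. The truncation $W^{\le bt}$ of $W$ to degree $bt$ thus satisfies
\[
\|W-W^{\le bt}\|_\infty\le2^{4mt}e^{-4mt}\le e^{-mt}.
\]
Consequently $R:=W^{\le bt}+e^{-mt}$ is non-negative. It has degree at most $bt$ and mean at most $2$, and $\|R-W\|_\infty\le2e^{-mt}$. Lemma~\ref{lem:outer} and $m\ge6$ now give
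\[
|\E[WG^{\otimes t}]|\le2e^{-6t}+2e^{-mt}\le4e^{-6t}\le e^{-4t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $F_1=G$ and $F_{h+1}=G\circ F_h$. By Lemmas~\ref{lem:approx} and~\ref{lem:resist}, $F_h$ is balanced, $a^h$-approximable and $b^h$-resistant. It has $n^h\le a^{2h}$ variables.

Define $c>0$ by $b=a^{1+2c}$. Given $\ell$, take $F=F_h$ with $a^h\le\ell<a^{h+1}$. For large $\ell$ we have $b^h\ge(\ell/a)^{1+2c}\ge\ell^{1+c}$, which proves part 2. Part 1 is Lemma~\ref{lem:product} with $J=2t+\log(1/\varepsilon)$.
\end{proof}

\section{Learning with contamination}\label{sec:hardness}

Let $\mathcal U$ denote the distribution in which $x\sim\D$ and $y$ is an independent uniform sign.

\subsection{From small bias to hardness}

\begin{lemma}[Moment matching]\label{lem:dual}
Let $\eta\in(0,1)$, and let $f$ be Boolean with $|\E[Pf]|\le\eta$ for every density $P$ of degree at most $K$. Then some $\eta$-contamination of $\D_f$ has a bounded likelihood ratio $w(x,y)$ with respect to $\mathcal U$ such that, for each $y$, the function $w(\cdot,y)-1$ is orthogonal to all polynomials of degree at most $K$.
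\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $K$. Fix $y$, and put $\xi_y=\frac12-(1-\eta)\one\{f=y\}$. We claim that $\Pi\xi_y=\Pi u_y$ for some bounded function $u_y\ge0$.

If not, we can separate $\Pi\xi_y$ from the finite-dimensional convex cone $\{\Pi u:u\ge0\text{ bounded}\}$. This gives a nonzero $P$ of degree at most $K$ with $\E[P\xi_y]\le0$ and $\E[Pu]\ge0$ for all such $u$. The latter means $P\ge0$, so we may scale $P$ to be a density. But then
\[
\E[P\xi_y]\ge\tfrac12-\tfrac12(1-\eta)(1+\eta)>0,
\]
a contradiction.

Now take $w(x,y)=2(1-\eta)\one\{f(x)=y\}+2u_y(x)$. The first term corresponds to $(1-\eta)\D_f$, and the second to a non-negative measure of mass $\E[\xi_1+\xi_{-1}]=\eta$. Finally, $w(\cdot,y)-1=2(u_y-\xi_y)$.
\end{proof}

\begin{lemma}[Indistinguishability]\label{lem:sq}
Let $\eta\le1/2$ and $M\ge1$. Let $c$ be a random concept in $\C$, with an $\eta$-contamination $\D'_c$ of $\D_c$. Suppose every query $\phi$ satisfies $\E_c|\E_{\D'_c}\phi-\E_{\mathcal U}\phi|\le M^{-3}$. Then $\C$ is $M$-hard at rate $\eta$.
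\end{lemma}

\begin{proof}
Let the oracle answer $\E_{\mathcal U}\phi$ whenever this answer is valid. Fix the algorithm's randomness, and consider the run in which every answer is $\E_{\mathcal U}\phi$. Let $\bar h(x)\in[-1,1]$ be the mean prediction of its output, and append the query $y\bar h(x)$, whose mean under $\mathcal U$ is $0$.

These at most $M+1$ queries do not depend on $c$. By Markov's inequality, with probability at least $1-2/M$ over $c$, all of them satisfy $|\E_{\D'_c}\phi-\E_{\mathcal U}\phi|\le1/M$. In that case the actual run is the one we considered, and $(1-\eta)\E[c\bar h]-\eta\le1/M$. The error $\frac12(1-\E[c\bar h])$ is then at least $\frac12-\eta-\frac1M$. Averaging over the algorithm's randomness yields a fixed $c$ for which this happens with probability at least $1-2/M$.
\end{proof}

\subsection{The hypercube}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $f=F^{\otimes t}$, with $F$ from Theorem~\ref{thm:structure}. It has $N\le t\ell^2\le d^{1/8}$ variables. Let $\C$ consist of the functions $f(x_{i_1},\dots,x_{i_N})$ with distinct indices. Part 1 is immediate.

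For part 2, put $K=t\ell^{1+c}$ and take $w$ from Lemma~\ref{lem:dual}. Choose $N$ disjoint groups of $q=\lfloor d/N\rfloor$ coordinates, and let $I=(i_1,\dots,i_N)$ pick one uniformly random coordinate from each group. The distribution $\D'_I$ with likelihood ratio $w(x_I,y)$ is an $\eta$-contamination for the target $f(x_I)$.

Write $\widehat w(S,k)$ for the coefficient of $x_Sy^k$ in $w$, where $k\in\{0,1\}$. Since $w\ge0$ has mean $1$, we have $|\widehat w(S,k)|\le1$. For any query $\phi$,
\[
\E_{\D'_I}\phi-\E_{\mathcal U}\phi=\sum_{|S|>K}\ \sum_{k\in\{0,1\}}\widehat w(S,k)\,\widehat\phi(I(S),k),\qquad I(S):=\{i_j:j\in S\}.
\]
The set $I(S)$ is uniform over $q^{|S|}$ possibilities, so Parseval's identity gives $\E_I|\widehat\phi(I(S),k)|\le q^{-|S|/2}$. For large $\ell$ we have $N/\sqrt q\le\sqrt2\,d^{-5/16}\le d^{-1/4}\le1/4$, and so
\[
\E_I\bigl|\E_{\D'_I}\phi-\E_{\mathcal U}\phi\bigr|\le2\sum_{j>K}(N/\sqrt q)^j\le3d^{-K/4}\le d^{-K/5}.
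\]
Lemma~\ref{lem:sq} applies with $M=d^{K/15}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=(\log d)^{1/3}$, $\ell=t=\lfloor L\rfloor$ and $d_0=\lfloor e^L\rfloor$. For large $d$ we have $(t\ell^2)^8\le d_0\le d$. Take the class of Theorem~\ref{thm:cube} on the first $d_0$ coordinates.

For $\varepsilon\ge\varepsilon_0=e^{-L}$, its approximators have degree at most $4L^2$. They lie in the span of at most $(d_0+1)^{4L^2}\le d^5$ monomials, so Fact~\ref{fact:kkms} gives part 1. Since $\varepsilon_0\ge e^{-4t}$, the class is $M$-hard at rate $\varepsilon_0$ for
\[
M=d_0^{\,t\ell^{1+c}/15}=\exp\bigl(\Omega(L^{3+c})\bigr)=d^{\Omega((\log d)^{c/3})}.
\]
The unused coordinates do not affect hardness, because we can keep them uniform and average each query and the hypothesis over them. This proves part 2 with $c'=c/4$.

For the Gaussian, apply each concept to the vector of signs of $x$. The agnostic learner looks only at the signs. The lower bound transfers by attaching independent magnitudes $|x_i|$ and averaging over them in the same way.
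\end{proof}

\subsection{The Gaussian distribution}

The sign of a Gaussian is too expensive to approximate by polynomials, so Theorem~\ref{thm:gauss} needs a different way to generate bits. We prove the next lemma in Appendix~\ref{app:gauss}.

\begin{lemma}[Gaussian bits]\label{lem:bit}
For every $\delta>0$ there are $B\ge1$ and a $B$-resistant Boolean function $F_0$ on a finite-dimensional Gaussian space with $|\E F_0|\le\delta$ and $\dist_{7200B}(F_0)\le\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss} assuming Lemma~\ref{lem:bit}]
Fix $t$ with $e^{-4t}\le\eta$. Since $b>a$, we can choose $h$ such that
\[
tb^h\ge27C\cdot7200k,\qquad\text{where }k:=a^h(3t+\log(2/\varepsilon)).
\]
By Lemma~\ref{lem:product}, $F_h^{\otimes t}$ has an approximator $Q$ of degree at most $k$ and error $\varepsilon/2$. Let $N_0=tn^h$ be its number of variables. Take $F_0$ from Lemma~\ref{lem:bit}, with approximator $p_0$, and put $f=F_h^{\otimes t}\circ F_0$.

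The outputs of the $N_0$ copies of $F_0$ have likelihood ratio at most $(1+\delta)^{N_0}$ with respect to the uniform distribution. Expanding $Q$ into monomials therefore gives
\[
\|f-Q\circ p_0\|_1\le(1+\delta)^{N_0}\,\varepsilon/2+2^{N_0+1}\bigl((1+\delta)^{N_0}-1\bigr),
\]
which is at most $\varepsilon$ for small $\delta$. The degree of $Q\circ p_0$ is at most $\ell:=7200Bk$. Applying Lemma~\ref{lem:resist} $h$ times shows that $F_h\circ F_0$ is $b^hB$-resistant. So Lemma~\ref{lem:dual} applies to $f$ with $K=27C\ell\le tb^hB$, and gives a likelihood ratio $w$.

Let $N$ be the number of variables of $f$. Let $\C$ consist of all $f(Vx)$, where $V\in\R^{N\times d}$ has orthonormal rows. For large $d$, random choice gives $q=\lceil d^{K/4}\rceil$ unit vectors $\nu_j\in\R^{\lfloor d/N\rfloor}$ whose pairwise inner products are at most $d^{-1/4}$ in absolute value. Let $V_jx$ list the inner products of $\nu_j$ with $N$ disjoint blocks of $x$, and put $w_j(x,y)=w(V_jx,y)$.

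The Hermite expansion of $w-1$ contains only degrees above $K$. Hence $|\langle w_j-1,w_{j'}-1\rangle|\le d^{-K/4}\|w\|_2^2$ for $j\ne j'$, where inner products are taken under $\mathcal U$. Bounding the Gram matrix by its row sums, every query satisfies
\[
\frac1q\sum_j\langle\phi,w_j-1\rangle^2\le\Bigl(\frac1q+d^{-K/4}\Bigr)\|w\|_2^2\le d^{-2K/9}
\]
for large $d$. By Cauchy--Schwarz, Lemma~\ref{lem:sq} applies with $M=d^{K/27}=d^{C\ell}$.
\end{proof}

\subsection{A quadratic upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use the following result from \cite[Theorem~4.14 and Lemma~4.16]{KSTV26}. Suppose every $c\in\C$ satisfies $\Pr[c(x)\ne c(x')]\le\varepsilon/4096$ for $\rho$-correlated $x,x'$. Then $\C$ is learnable with $\eta$-bounded contamination to error $\eta+\varepsilon$, with probability $0.9$, in time $(d+1)^{O(k)}\poly(1/\varepsilon)$, where $k=\lceil\log(2048/\varepsilon)/(1-\rho)\rceil$.

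Let $p$ be a degree-$\ell$ approximator of $c$, and let $T_r$ be the noise operator, which contracts $\Lone$ for $|r|\le1$. The map $r\mapsto\E[\sign(p-T_\rho p)\,T_rp]$ is a polynomial of degree at most $\ell$, bounded by $\|p\|_1\le2$ on $[-1,1]$. By the Markov brothers' inequality, its derivative is at most $2\ell^2$ there. Thus $\|p-T_\rho p\|_1\le2\ell^2(1-\rho)$, and
\[
\Pr[c(x)\ne c(x')]=\tfrac12\|c-T_\rho c\|_1\le\|c-p\|_1+\ell^2(1-\rho).
\]
Take $1-\rho=\varepsilon/(8192\,\ell^2)$.
\end{proof}

\begin{thebibliography}{DFTWW15}
\small
\bibitem[ABL17]{ABL17} P. Awasthi, M. F. Balcan and P. Long. The power of localization for efficiently learning linear separators with noise. \emph{J. ACM}, 2017.
\bibitem[BEK02]{BEK02} N. Bshouty, N. Eiron and E. Kushilevitz. PAC learning with nasty noise. \emph{Theor. Comput. Sci.}, 2002.
\bibitem[BHMS26]{BHMS26} G. Blanc, Y. Huang, T. Malkin and R. Servedio. Is nasty noise actually harder than malicious noise? \emph{SODA}, 2026. arXiv:2511.09763.
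\bibitem[Bla26]{Bla26} G. Blanc. Robust learning with optimal error. arXiv:2604.02555, 2026.
\bibitem[DFTWW15]{DFTWW15} D. Dachman-Soled, V. Feldman, L.-Y. Tan, A. Wan and K. Wimmer. Approximate resilience, monotonicity, and the complexity of agnostic learning. \emph{SODA}, 2015.
\bibitem[DKPZ21]{DKPZ21} I. Diakonikolas, D. Kane, T. Pittas and N. Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}, 2021.
\bibitem[DKS17]{DKS17} I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}, 2017.
\bibitem[DKS18]{DKS18} I. Diakonikolas, D. Kane and A. Stewart. Learning geometric concepts with nasty noise. \emph{STOC}, 2018.
\bibitem[EI20]{EI20} A. Eskenazis and P. Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields}, 2020.
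\bibitem[FHKL16]{FHKL16} Y. Filmus, H. Hatami, N. Keller and N. Lifshitz. On the sum of the $L_1$ influences of bounded functions. \emph{Israel J. Math.}, 2016.
\bibitem[Hau92]{Hau92} D. Haussler. Decision theoretic generalizations of the PAC model for neural net and other learning applications. \emph{Inform. and Comput.}, 1992.
\bibitem[HI26]{HI26} S. Heilman and P. Ivanisvili. A counterexample to Mendel--Naor heat smoothing for $1<p<2$. arXiv:2612.36345, 2026.
\bibitem[Kea98]{Kea98} M. Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 1998.
\bibitem[KKMS08]{KKMS08} A. Kalai, A. Klivans, Y. Mansour and R. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.}, 2008.
\bibitem[KL93]{KL93} M. Kearns and M. Li. Learning in the presence of malicious errors. \emph{SIAM J. Comput.}, 1993.
\bibitem[KSS94]{KSS94} M. Kearns, R. Schapire and L. Sellie. Toward efficient agnostic learning. \emph{Machine Learning}, 1994.
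\bibitem[KSTV25]{KSTV25} A. Klivans, K. Stavropoulos, K. Tian and A. Vasilyan. The power of iterative filtering for supervised learning with (heavy) contamination. arXiv:2505.20177, 2025.
\bibitem[KSTV26]{KSTV26} A. Klivans, K. Stavropoulos, S. Tikhonov and A. Vasilyan. Efficient robust learning at the information-theoretic limit. arXiv:2609.17655, 2026.
\bibitem[KSV25]{KSV25} A. Klivans, K. Stavropoulos and A. Vasilyan. Learning constant-depth circuits in malicious noise models. \emph{COLT}, 2025.
\bibitem[LMZ26]{LMZ26} J. Lee, A. Mehrotra and M. Zampetakis. A note on non-negative $L_1$-approximating polynomials. arXiv:2605.08072, 2026.
\bibitem[NW95]{NW95} N. Nisan and A. Wigderson. On rank vs.\ communication complexity. \emph{Combinatorica}, 1995.
\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[OS12]{OS12} J. Ortega-Cerd\`a and K. Seip. A lower bound in Nehari's theorem on the polydisc. \emph{J. Anal. Math.}, 2012.
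\bibitem[Val85]{Val85} L. Valiant. Learning disjunctions of conjunctions. \emph{IJCAI}, 1985.
\end{thebibliography}

\appendix

\section{A constant-factor gap from four bits: proofs in Section~\ref{sec:gadget}}\label{app:gadget}

\subsection{Proof of Lemma~\ref{lem:tilt}}

\begin{proof}
Let $\kappa=3/5$ and
\[
\Psi(\zeta):=\E\Bigl[R(v)\prod_{i=1}^t\frac{\zeta+\kappa v_i}{1+\kappa v_i\zeta}\Bigr].
\]
Each factor has modulus $1$ on the unit circle, so $|\Psi|\le1$ there. By Fact~\ref{fact:zeros}, $\Psi$ vanishes at $0$ to order at least $13t/30$. Fact~\ref{fact:pj} gives $|\Psi(e^{-s})|\le e^{-13st/30}$.

For small $s>0$ and $\zeta=e^{-s}$, each factor is positive, so it equals $e^{-\mu+\lambda v_i}$ for real numbers $\mu,\lambda$ depending only on $s$. At $s=0$ the factor is $1$, and its logarithmic derivative in $s$ is $-(1-\kappa v_i)/(1+\kappa v_i)$. This is $-1/4$ for $v_i=1$ and $-4$ for $v_i=-1$. Hence
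\[
\mu=\tfrac{17}{8}s+O(s^2),\qquad\lambda=\tfrac{15}{8}s+O(s^2).
\]
It follows that
\[
\frac1t\log\E\bigl[Re^{\lambda\sum_iv_i}\bigr]\le\mu-\frac{13}{30}s=\Bigl(\frac{203}{225}+O(s)\Bigr)\lambda .
\]
Since $203/225<0.91$, this proves the lemma for all sufficiently small $\lambda>0$, uniformly in $t$ and $R$. For $\lambda<0$, replace $R(v)$ by $R(-v)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:kernel}}

\begin{proof}
Let $\omega_j=\E_\theta|\sin\theta|^j$. Expand $\sin^{101}\theta/\omega_{100}=\sum_{k=1}^{101}h_k\sin k\theta$, and put $H(\zeta)=\sum_kh_k\zeta^k$. Then $H(0)=0$ and $\im H(e^{\ii\theta})=\sin^{101}\theta/\omega_{100}$.

We have $\E_\theta[\sin(k\theta)\cot(\theta/2)]=1$ for every $k\ge1$, and $\sin\theta\cot(\theta/2)=1+\cos\theta$. Therefore
\[
H(1)=\sum_kh_k=\frac{\E_\theta[\sin^{100}\theta\,(1+\cos\theta)]}{\omega_{100}}=1.
\]
Similarly, using $\sin^2\theta=(1-\cos\theta)(1+\cos\theta)$ and Wallis' recurrence,
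\[
\E_\theta\Bigl[\frac{|\im H(e^{\ii\theta})|}{1-\cos\theta}\Bigr]=\frac{\omega_{99}}{\omega_{100}}\le\frac{\omega_{99}}{\omega_{101}}=\frac{101}{100}.\qedhere
\]
\end{proof}

\section{Gaussian bits: proof of Lemma~\ref{lem:bit}}\label{app:gauss}

\begin{proof}
Fix an integer $\lambda\ge16$ with $e^{-2\lambda}\le\delta/2$. Let $T$ be a large multiple of $30$, and put $p=e^{-T}$ and $M=\lceil\lambda/p\rceil$, so that $\lambda\le Mp\le2\lambda$. For a standard Gaussian $z\in\R^2$, the variable $X=|z|^2/2$ is exponential with mean $1$. Let $I=\one\{X>T\}$, which has mean $p$. Define
\[
F_0:=(1-2I)^{\otimes M},\qquad B:=\lambda T/120 .
\]
Then $|\E F_0|=(1-2p)^M\le e^{-2\lambda}\le\delta$.

\medskip\noindent\textbf{Part 1: Approximation.}
Let $s_j$ be the $j$th elementary symmetric polynomial, so $F_0=\sum_j(-2)^js_j(I_1,\dots,I_M)$. The $j$th term has $\Lone$ norm at most $(4\lambda)^j/j!$, which is at most $2^{-j}$ for $j>30\lambda$. Dropping these terms costs at most $2^{-30\lambda}\le\delta/2$.

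We next approximate $I$. Fix $\xi>0$. Polynomials are dense in $\Ltwo(e^{-|u|/3}du)$, since this measure has an exponential moment. By approximating $e^{-2u/3}\one\{u>0\}$, we find a polynomial $\pi$ with
\[
\int_0^\infty|\pi(u)-e^{-2u/3}|\,e^{-u/3}du\le\xi/2,\qquad\int_{-\infty}^0\pi(u)^2e^{u/3}du\le\xi .
\]
Write $(X/T)^{2T/3}\pi(X-T)=I+r_++r_-$, where $r_+$ is supported on $X>T$ and $r_-$ on $X\le T$. With $u=X-T$, the factor $(1+u/T)^{2T/3}$ is at most $e^{2u/3}$ and converges to it as $T\to\infty$. Hence $\E r_-^2\le\xi p$. By dominated convergence, $\E|r_+|\le\xi p$ for large $T$. The function
\[
\tilde I:=I+r_++(r_--\E r_-)
\]
is a polynomial in $z$, of degree at most $2T$ for large $T$.

Expand $s_j(\tilde I_1,\dots,\tilde I_M)$ according to the disjoint sets $S_0,S_1,S_2$ of blocks that contribute the three summands. Denote their sizes by $j_0,j_1,j_2$. For fixed $S_0$ and $S_1$, the sum over $S_2$ is independent of the other factors. By orthogonality, its $\Ltwo$ norm is at most $(2\lambda\xi)^{j_2/2}$. Therefore
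\[
\|s_j(\tilde I)-s_j(I)\|_1\le\sum_{\substack{j_0+j_1+j_2=j\\ j_1+j_2\ge1}}(2\lambda)^{j_0}(2\lambda\xi)^{j_1}(2\lambda\xi)^{j_2/2}.
\]
Choose $\xi$ small in terms of $\lambda$ and $\delta$, before choosing $\pi$ and $T$. Then $\sum_{j\le30\lambda}(-2)^js_j(\tilde I)$ is within $\delta$ of $F_0$. Its degree is at most $60\lambda T=7200B$.

\medskip\noindent\textbf{Part 2: Matching the moments of the tail.}
Let $D=T/30$, and let $f$ be a univariate polynomial of degree at most $D$. Chebyshev's extremal inequality gives $|f(X)|\le(8X/T)^D\max_{[0,T/2]}|f|$ for $X\ge T$. The Markov brothers' inequality gives $\max_{[0,T/2]}|f|\le(16D^2/T)\int_0^{T/2}|f|$. So, for large $T$,
\[
|\E[f(X)I]|\le2T\,8^De^{-T}\int_0^{T/2}|f|\le e^{-0.9T}\int_0^{T/2}|f| .
\]
By the Hahn--Banach theorem there is a function $\sigma(X)$, supported on $[0,T/2]$, with $|\sigma(X)|\le e^{X-0.9T}$ and $\E[f\sigma]=\E[fI]$ for all such $f$. It satisfies
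\[
\E\sigma=p,\qquad|\sigma|\le e^{-0.4T},\qquad\E\sigma^2\le e^{-1.3T}.
\]
Averaging over rotations shows that $I-\sigma$ is orthogonal to every polynomial in $z$ of degree at most $2D$.

\medskip\noindent\textbf{Part 3: Resistance.}
Let $P$ be a density of degree $K\le Bt$. Put $f_\tau=1-2\sigma-2\tau(I-\sigma)$ and $\Phi(\tau)=\E[Pf_\tau^{\otimes Mt}]$. Then $\Phi(1)=\E[PF_0^{\otimes t}]$. By Part 2, $\Phi$ is a polynomial of degree at most $K/(2D)=15K/T$.

For $\tau\in[0,1/2]$ we have $|f_\tau|\le1-2(1-\tau)\sigma$ pointwise. Using $(1+x)^T\le1+Tx+T^2x^2$ for $|Tx|\le1$, we get
\[
\E|f_\tau|^T\le1-Tp+4T^2e^{-1.3T}\le1-Tp/2
\]
for large $T$. Thus $\|f_\tau^{\otimes Mt}\|_T\le e^{-\lambda t/2}$.

Hypercontractivity gives $\|P\|_2\le e^K\|P\|_1$; see \cite[Theorem~9.22]{OD14}, whose proof applies equally in Gaussian space. Interpolating between $\Lone$ and $\Ltwo$ gives $\|P\|_{T/(T-1)}\le e^{2K/T}$. By H\"older's inequality, $|\Phi|\le e^{2K/T-\lambda t/2}$ on $[0,1/2]$. Chebyshev extrapolation from $[0,1/2]$ to $1$ costs a factor of at most $6^{\deg\Phi}$. Hence
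\[
|\E[PF_0^{\otimes t}]|\le6^{15K/T}e^{2K/T-\lambda t/2}\le e^{29K/T-\lambda t/2}\le e^{-\lambda t/4}\le e^{-4t}.\qedhere
\]
\end{proof}

\end{document}
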